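\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Ym}{Y_{\mathrm{min}}}
\title[K3-surfaces with special symmetry in all characteristics]
{K3-surfaces with special symmetry:\\ The classification in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

When a finite group of symplectic automorphisms of a K3-surface $X$ commutes with an antisymplectic involution $\sigma$, it can be studied by Mori-reduction of the quotient $X/\sigma$. Frantzen and Huckleberry \cite{FH} did this over $\CC$ for the nonabelian group $H=C_3\ltimes C_7$. They showed that the surfaces in question are the double planes branched along the irreducible members of one pencil of sextics.

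Here the classification is carried out over every algebraically closed field, including those of characteristic $2$, $3$ and $7$, where the action is wild. The hypotheses are weakened as well. Of the group $H$ only an element of order seven is needed, and outside characteristic seven the involution may be replaced by an arbitrary finite group commuting with this element. The answer is then governed by a $j$-invariant. In characteristic seven it is different: the pencil disappears and two other families take its place.

Over $\CC$ much has been learned since \cite{FH}. The groups $C_7$ and $H$ have the same invariant lattice (\cite{Ha}), fixed loci of automorphisms of order $14$ are described in \cite{B+}, and Brandhorst and Hofmann \cite{BH} have classified all finite groups acting on complex K3-surfaces up to deformation, by a computer-aided analysis of lattices. In particular, the complex deformation types in Theorem \ref{thm1} below are covered by their work. In positive characteristic, Dolgachev and Keum \cite{DK1,DK2,Ke}, Ohashi and Sch\"utt \cite{OS}, and Wang and Zheng \cite{WZ} have determined possible fixed loci, orders and symplectic groups. The last paper gives the list of symplectic groups in characteristic seven, together with the heights and Artin invariants which occur. The aim of the present note is to determine the surfaces and the actions themselves, with equations and up to isomorphism.

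\subsection{Notation}
Let $k$ be an algebraically closed field of characteristic $p\ge0$, let $X$ be a projective K3-surface over $k$, and let $\omega$ be a nonzero regular $2$-form on $X$. An automorphism is \emph{symplectic} if it fixes $\omega$ and \emph{antisymplectic} if it sends $\omega$ to $-\omega$. For $p=2$ every involution is antisymplectic, and for $p=7$ every automorphism of order seven is symplectic.

A \emph{triple} $(X,g,\sigma)$ consists of a K3-surface, a symplectic automorphism $g$ of order seven, and an antisymplectic involution $\sigma$ commuting with $g$. An \emph{equivalence} of triples is an isomorphism of surfaces which carries $\langle g\rangle$ to $\langle g'\rangle$ and $\sigma$ to $\sigma'$. As in \cite{FH}, let $\mathcal M$ be the set of faithful actions of $G=H\times\langle\sigma\rangle$ on K3-surfaces with $H$ symplectic and $\sigma$ antisymplectic, up to isomorphisms of surfaces and automorphisms of $G$. Such an action determines a triple, with $g$ a generator of the commutator subgroup of $H$.

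\subsection{Statement of results}
Suppose first that $p\ne7$. For $s\in k$ consider the surface
$$
V_s:\quad w^2+s\,xyz\,w=x^5y+y^5z+z^5x
$$
in $\PP(1,1,1,3)$. Its minimal resolution is a K3-surface. It depends only on $j:=-s^6$ and is denoted by $X_j$. If $\zeta$ is a primitive seventh root of unity, then $X_j$ has the automorphisms which send $(x,y,z,w)$ to
$$
g:(\zeta x,\zeta^2y,\zeta^4z,w),\qquad
\tau:(y,z,x,w),\qquad
\sigma:(x,y,z,-w-sxyz).
$$
For $p\neq3$ the surface $X_0$ also has the automorphism $\gamma:(x,\epsilon y,\epsilon^2z,\epsilon^2w)$, where $\epsilon$ is a primitive cube root of unity. For $p\ne2$ the surface $X_{1728}$ turns out to be the Klein--Mukai quartic
$$
X_{\mathrm{KM}}=\{w^4=xy^3+yz^3+zx^3\}\subset\PP_3.
$$
On it $g$ is given by the same formula, and $\kappa:w\mapsto\sqrt{-1}\,w$ is an automorphism of order four.

\begin{mainthm}\label{thm1}
Let $p\ne7$, let $g$ be a symplectic automorphism of order seven of a K3-surface $X$, and let $A\subset\Aut(X)$ be a finite group containing $\langle g\rangle$ as a proper central subgroup. Then $A$ is cyclic, and $(X,A)$ is isomorphic to exactly one of the following pairs, all of which exist:
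$$
\begin{array}{c|l|l}
|A|&\text{pair}&\text{condition}\\ \hline
14&(X_j,\langle g,\sigma\rangle),\ j\in k& j\ne0\text{ if }p=2\\
21&(X_0,\langle g,\gamma\rangle)&p\ne3\\
28&(X_{\mathrm{KM}},\langle g,\kappa\rangle)&p\ne2\\
42&(X_0,\langle g,\sigma,\gamma\rangle)&p\ne2,3.
\end{array}
$$
Every triple extends to an action of $G$ with $H$ symplectic, and the subgroup $H\subset\Aut(X)$ is unique. Thus $j$ identifies $\mathcal M$ with $k$ if $p\ne2$, and with $k\setminus\{0\}$ if $p=2$.
\end{mainthm}

For $p\ne2$ the surface $V_s$ is the double plane branched along $x^5y+y^5z+z^5x+mx^2y^2z^2=0$, where $m=s^2/4$ and $j=-64m^3$. So for $k=\CC$ the last assertion is Theorem 1 of \cite{FH}. The normalization of $j$ is explained in \S\ref{elliptic}.

Now let $p=7$ and put $u:=t^7-t$. Each of the affine surfaces
\begin{align*}
\mathrm{(I)}\quad& w^2=v^3+av^2+uv+b,\\
\mathrm{(II)}\quad& w^2=v^4+av^2+bv+u,\\
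\mathrm{(III)}\quad& w^2=v^3+av+u
\end{align*}
carries the commuting automorphisms $g:t\mapsto t+1$ and $\sigma:w\mapsto-w$.

\begin{mainthm}\label{thm2}
Let $p=7$. For all $a,b\in k$ the smooth minimal models of \textup{(I)}, \textup{(II)}, \textup{(III)} are triples, and every triple is equivalent to one of them. Different types are inequivalent, and within each type equivalence is given by
$$
\begin{array}{lll}
\mathrm{(I)}&(a,b)\sim(\lambda a,\lambda^3b),&\lambda^{12}=1,\\
\mathrm{(II)}&(a,b)\sim(\lambda^2a,\lambda^3b),&\lambda^{24}=1,\\
\mathrm{(III)}&a\sim\lambda^2a,&\lambda^{18}=1.
\end{array}
$$
A triple extends to a faithful action of $G$ if and only if it is of type \textup{(I)} or \textup{(II)} with $a=0$. The subgroup $H$ is then unique and symplectic. Thus $\mathcal M$ is the disjoint union of two affine lines, with coordinates $b^4$ and $b^8$ respectively.
\end{mainthm}

Weierstrass equations of this kind occur as examples in \cite{DK1,Ke,OS}, and an elliptic family with a symplectic $H$-action is given in \cite{WZ}. The content of Theorem \ref{thm2} is that the list is complete, together with the description of the equivalences.

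\begin{remark}
For $p=7$ we treat antisymplectic involutions, as in \cite{FH}, and not arbitrary centralizers. Here this is a real restriction, since $H\times C_2$ also acts symplectically on some K3-surfaces in characteristic seven (\cite[Theorem 1.1]{WZ}).
\end{remark}

\subsection{Application to the group $L_2(7)$}
Regard $H$ as a subgroup of the simple group $L_2(7)$. Over $\CC$ exactly two points of $\mathcal M$ admit an action of $L_2(7)$ which commutes with $\sigma$ (\cite[Theorem 2]{FH}; see also \cite{OZ}). This remains true in every odd characteristic, although for $p=7$ the two examples are different ones.

\begin{mainthm}\label{thm3}
The points of $\mathcal M$ for which the action extends to $L_2(7)\times\langle\sigma\rangle$ are $j=1728$ and $j=8000$ if $p\neq2,7$, and the points $b=0$ of the two lines if $p=7$. For $p=2$ there are none.
\end{mainthm}

Note that $8000-1728=2^7\cdot7^2$, so the two values of $j$ are distinct for $p\ne2,7$.

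The note is organized as follows. In \S\ref{general} we show that Mori-reduction of $X/\sigma$ is available in all characteristics; the main point is that for $p=2$ the quotient is smooth. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in \S\ref{fine}, \S\ref{seven} and \S\ref{L27}. Standard facts on K3-surfaces are used as in \cite{Hu}.

\section{General methods}\label{general}

\subsection{Quotients by antisymplectic involutions}
For $p=2$, Dolgachev and Keum proved that an involution with more than two fixed points has a rational quotient with at most rational singularities (\cite[Theorems 2.4 and 3.7]{DK1}). We need smoothness. It follows by combining the trace map, which is also their tool, with Artin's use of norms in \cite{A}.

\begin{proposition}\label{smooth}
Let $\sigma$ be an antisymplectic involution of a K3-surface $X$. Assume that it has a fixed point, and at least three fixed points if $p=2$. Then $Y:=X/\sigma$ is a smooth rational surface.
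\end{proposition}

\begin{proof}
If $p\ne2$, then $\sigma$ is a reflection at each fixed point and $Y$ is smooth. If $p=2$, choose formal coordinates $x,y$ at a fixed point such that $\sigma^*x\equiv x+cy$ and $\sigma^*y\equiv y$ modulo terms of order two. The invariants $x\cdot\sigma^*x$ and $y\cdot\sigma^*y$ have coprime quadratic initial forms. Hence $k[[x,y]]$ is free of rank four over the power series ring $S$ in these two elements. The ring of invariants is normal, therefore Cohen--Macaulay, and so it is free of rank two over $S$. It is thus a hypersurface ring. In all cases $Y$ is Gorenstein.

The quotient map $\pi$ is separable, so $\pi^*\omega_Y\cong\OO_X(-R)$, where $R$ is the ramification divisor. In particular $h^0(\omega_Y)\le1$ and $\chi(\OO_Y)\le2$.

Consider the trace map $\pi_*\omega_X=\mathcal Hom(\pi_*\OO_X,\omega_Y)\to\omega_Y$. Generically it sends $f\omega$ to $f\omega+\sigma^*(f\omega)=(f-\sigma^*f)\,\omega$. We obtain an exact sequence
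\begin{equation}\label{trace}
0\to\OO_Y\to\pi_*\OO_X\to\omega_Y\to Q\to0.
\end{equation}
Over a smooth point of $Y$ the map $\pi$ is flat, $\OO_Y$ is locally a direct summand of $\pi_*\OO_X$, and the trace is surjective. Conversely, where $Q$ vanishes, $\pi_*\OO_X$ is locally free and hence $Y$ is smooth. So the support of $Q$ is the singular set of $Y$. Since $\chi(\omega_Y)=\chi(\OO_Y)$, the sequence gives
$$
\mathrm{length}(Q)=2\chi(\OO_Y)-2\le2.
$$
Therefore some fixed point lies over a smooth point of $Y$, and $R\ne0$ by purity of the branch locus. Now $h^0(\omega_Y^{m})=0$ for all $m>0$, and $\chi(\OO_Y)\le1$. This forces $Q=0$ and $h^1(\OO_Y)=0$. Thus $Y$ is smooth, and it is rational by Castelnuovo's criterion.
\end{proof}

\subsection{The equivariant minimal model}
In any characteristic, a smooth rational surface with an action of a finite group can be blown down, one orbit of disjoint $(-1)$-curves at a time, to a del Pezzo surface of invariant Picard number one or to an equivariant conic bundle of invariant Picard number two (\cite{I}).

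\begin{proposition}\label{mori}
Let $(X,g,\sigma)$ be a triple such that $Y=X/\sigma$ is smooth and rational. Then the $g$-minimal model $\Ym$ is $\PP_2$ or a Hirzebruch surface $\FF_n$. Let $X\to V\to\Ym$ be the Stein factorization. Then $V$ has at most rational double points, $X$ is its minimal resolution, and the double cover $\pi:V\to V/\sigma=\Ym$ satisfies $\pi_*\OO_V/\OO_{\Ym}\cong\omega_{\Ym}$.
\end{proposition}

\begin{proof}
In a minimal conic bundle the two components of each singular fiber are exchanged by some element of the group. As $g$ has odd order, there are no singular fibers. If $\Ym$ is a del Pezzo surface of invariant Picard number one, then $g$ fixes no nonzero vector of the lattice $K_{\Ym}^\perp$, so its rank is $0$ or $6$. In the second case the lattice is $E_6$, whose isometry group has order $2^8\cdot3^4\cdot5$. Hence $\Ym=\PP_2$.

The birational morphism $X\to V$ contracts only negative curves, that is, $(-2)$-curves. So $V$ has rational double points and $\omega$ generates $\omega_V$. The map $V\to\Ym$ is flat, and the argument for (\ref{trace}) gives the last assertion.
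\end{proof}

We will also use the following fact on K3- and Enriques surfaces. Under the group generated by reflections in smooth rational curves, the orbit of an integral class in the closed positive cone contains exactly one nef class. Consequently, if a group of automorphisms fixes such a class, then it fixes a nef class of the same square.

\subsection{Tame automorphisms of order seven}
In this subsection $p\ne7$. By \cite[Theorem 3.3]{DK2}, a symplectic automorphism of finite order prime to $p$ has order at most $8$, and one of order seven has exactly three fixed points. Let $g$ be such an automorphism of order seven. The minimal resolution $Z$ of $X/g$ is a K3-surface containing three exceptional chains of type $A_6$. A fixed point is \emph{of type $i$}, where $i\in\{1,2,3\}$, if $g$ has the eigenvalues $\zeta^{\pm i}$ there.

\begin{lemma}\label{types}
There is one fixed point of each type. In particular, an automorphism commuting with $g$ fixes all three points, and no smooth rational curve is $g$-invariant.
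\end{lemma}

\begin{proof}
The Lefschetz formula for $\OO_X$ holds for tame automorphisms with all eigenvalues lifted to complex roots of unity (\cite{D}). If $n_i$ is the number of points of type $i$, it reads
$$
n_1c_1+n_2c_2+n_3c_3=2,\qquad c_i:=|1-e^{2\pi\sqrt{-1}\,i/7}|^{-2}.
$$
The numbers $c_i$ form a $\QQ$-basis of the real cubic subfield of the seventh cyclotomic field, and their sum is $2$. Hence all $n_i=1$. An invariant smooth rational curve would contain two fixed points with inverse tangential eigenvalues, and these would be of the same type.
\end{proof}

\begin{lemma}\label{odd}
Let $A\subset\Aut(X)$ be a finite group containing $g$ in its center. If $h\in A/\langle g\rangle$ is nontrivial of odd order, then $h$ has order three and $p\ne3$.
\end{lemma}

\begin{proof}
The automorphism $h$ of $Z$ preserves each exceptional chain by Lemma \ref{types}. Having odd order, it preserves all $18$ exceptional curves, and it also fixes an ample class. The action of $\Aut(Z)$ on $\ell$-adic $H^2$ is faithful, and the characteristic polynomials are integral and agree with the crystalline ones (\cite[Theorem 1.4, Proposition 2.1]{Ke}). Since only three dimensions are left, $h$ has order three and its space of invariants has dimension exactly $20$.

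Suppose that $p=3$. Since $\rho(Z)\ge19$, the surface $Z$ has height one or infinite height. In the first case the parts of slope $0$ and $2$ in crystalline cohomology have rank one. On them $h$ acts through $\QQ_3^*$, hence trivially. Together with the $19$ divisor classes this gives $21$ invariants, a contradiction.

In the second case $\rho(Z)=22$ (\cite{MP}). The automorphism $h$ is symplectic, and therefore acts trivially on the discriminant group of $\NS(Z)$ (a result going back to Nygaard, see \cite[Theorem 3.1]{OS}). Let $N$ be the orthogonal complement of $\NS(Z)^h$. It has rank two and an isometry of order three, so $N\cong A_2(-m)$ for an integer $m\ge1$. Every element of $N^*$ is the projection of an element of $\NS(Z)^*$, and hence $(1-h)N^*\subset N$. Thus $3m^2=[N^*:N]\le3$. So $N$ contains a class of square $-2$. It is orthogonal to an ample class, which contradicts Riemann--Roch.
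\end{proof}

\section{Fine classification for $p\ne7$}\label{fine}

Throughout this section $p\neq7$ and $P:=x^5y+y^5z+z^5x$. A graded automorphism which preserves a sextic $F=0$ in $\PP(1,1,1,3)$ acts on the residue $2$-form by its Jacobian determinant, divided by the factor by which it multiplies $F$. So on $V_s$ the maps $g$ and $\tau$ are symplectic, $\sigma$ is antisymplectic, and $\gamma$ multiplies $\omega$ by $\epsilon$. The map $\sigma$ is the identity precisely when $p=2$ and $s=0$.

\subsection{Representation as ramified cover}

\begin{proposition}\label{cover}
Every triple is equivalent to the minimal resolution of some $(V_s,g,\sigma)$, with $s\ne0$ if $p=2$.
\end{proposition}

\begin{proof}
By Lemma \ref{types} the involution $\sigma$ fixes the three fixed points of $g$. So Propositions \ref{smooth} and \ref{mori} apply. A fixed point of $g$ in $Y$ has at most two preimages, and these are fixed by $g$. Hence $g$ has exactly three fixed points in $Y$.

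Blowing up a fixed point replaces it by at least two fixed points. Moreover $g$ has at least four fixed points on $\FF_n$ and at least three on $\PP_2$. It follows that $\Ym=\PP_2$, that $g$ has exactly three fixed points there, and that none of them is blown up. In particular $V$ is smooth over these points.

By Proposition \ref{mori} we have $\pi_*\OO_V\cong\OO\oplus\OO(-3)$. So $V$ is a sextic $w^2+\alpha w=\beta$ in $\PP(1,1,1,3)$, with $\alpha,\beta\in k[x,y,z]$ of degrees $3$ and $6$. Lift $g$ to the homogeneous coordinate ring so that it has order seven and determinant one on the linear forms. Choose $x,y,z,w$ to be eigenvectors. Since $g$ is symplectic, $w$ is invariant, and then so are $\alpha$ and $\beta$.

The exponents of the eigenvalues of $x,y,z$ are distinct and have sum zero modulo $7$. After replacing $g$ by a power and permuting the coordinates, they are $(0,1,-1)$ or $(1,2,4)$. In the first case $\alpha$ and $\beta$ are polynomials in $x$ and $yz$, and $V$ is singular over $[0:1:0]$. So the second case occurs. Listing the invariant monomials, we find the equation
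\begin{equation}\label{gen}
w^2+s\,xyz\,w=b_1x^5y+b_2y^5z+b_3z^5x+b_0x^2y^2z^2.
\end{equation}
Smoothness over the coordinate points means $b_1b_2b_3\ne0$. We rescale $x,y,z$ so that $b_1=b_2=b_3=1$, and then remove $b_0$ by a substitution $w\mapsto w+rxyz$. Finally, $\sigma$ is the nontrivial covering transformation, which requires $s\ne0$ if $p=2$.
\end{proof}

\begin{lemma}\label{sing}
The surface $V_s$ is smooth if $j\ne1728$ in $k$. If $j=1728$, its singular set consists of $7$ points of type $A_1$ for $p\ne2,3$, of $7$ points of type $A_2$ for $p=3$, and of $21$ points of type $A_1$ for $p=2$. In particular, $X_j$ is a K3-surface.
\end{lemma}

\begin{proof}
Over $z=0$ the derivative of the equation with respect to $y$ is $-x^5$. If also $x=0$, the derivative with respect to $z$ is $-y^5$. By symmetry $V_s$ is smooth over $xyz=0$. On the complement $g$ acts freely. In terms of
$$
\xi=x^3/(yz^2),\qquad\eta=y^3/(zx^2),\qquad W=w/(xyz)
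$$
the quotient is
\begin{equation}\label{quot}
W^2+sW=\xi+\eta+\frac1{\xi\eta}.
\end{equation}
Its singular points are given by $\xi=\eta=\theta$ with $\theta^3=1$, $2W+s=0$ and $W^2=-3\theta$. They exist exactly when $s^6=-1728$. There is then one such point if $p\ne2$, and there are three if $p=2$. With $\xi=\theta(1+a)$ and $\eta=\theta(1+b)$, the right side of (\ref{quot}) becomes $\theta(3+a^2+ab+b^2+\cdots)$. For $p\ne3$ the tangent cone is therefore a smooth conic. For $p=3$ the quadratic term is $(a-b)^2$ and the cubic term does not vanish on $a=b$, so the point is of type $A_2$.
\end{proof}

For $j\ne1728$ we thus have $Y=\PP_2$. For $j=1728$ and $p\neq2$, the branch sextic has one $g$-orbit of nodes or ordinary cusps, and $Y$ is the blow up of $\PP_2$ in these seven points.

\subsection{Computation of invariants and equivalence}

\begin{proposition}\label{equiv}
The triples defined by $V_s$ and $V_{s'}$ are equivalent if and only if $s^6=s'^6$. The centralizer $\Gamma_j$ of $\langle g,\sigma\rangle$ in $\Aut(X_j)$ is
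$$
\Gamma_j=\begin{cases}
\langle g,\sigma\rangle&\text{if }j\ne0,1728,\\
\langle g,\sigma,\gamma\rangle&\text{if }j=0\text{ and }p\ne2,3,\\
\langle g,\kappa\rangle&\text{if }j=1728\text{ and }p\ne2,
\end{cases}
$$
where in the last case $X_j\cong X_{\mathrm{KM}}$ and $\sigma=\kappa^2$.
\end{proposition}

\begin{proof}
The substitution $w\mapsto-w$ and the formula for $\gamma$ replace $s$ by $-s$ and by $\epsilon s$. They commute with $g$, so the triple depends only on $j$.

Conversely, the case $j=1728$ is distinguished by $Y\not\cong\PP_2$. In the other cases an equivalence is induced by an isomorphism of graded rings. This isomorphism normalizes the lift of $\langle g\rangle$ used above, since that lift is unique. It therefore permutes and rescales $x,y,z$, and sends $w$ to $\lambda w+rxyz$. The permutation is cyclic, since it preserves the set of monomials of $P$. For an equation (\ref{gen}), the quantity
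\begin{equation}\label{jinv}
-\frac{(s^2+4b_0)^3}{b_1b_2b_3}
\end{equation}
is unchanged by all such substitutions. For $V_s$ it equals $j$. This proves the first assertion.

Next consider an element of $\Gamma_j$ which fixes the class $L$ of a line. It acts on $\PP_2$ and commutes with $g$, so it is diagonal. It multiplies the three monomials of $P$ by a common factor $\mu$. Comparing the remaining coefficients shows that it also multiplies $s^2x^2y^2z^2$ by $\mu$. By the first condition it multiplies $\xi$, $\eta$ and $1/(\xi\eta)$ by a common factor, which is a cube root of unity. By the second, this factor is $1$ unless $s=0$. Hence the stabilizer of $L$ in $\Gamma_j$ is $\langle g,\sigma,\gamma\rangle$ if $s=0$ and $p\ne3$, and is $\langle g,\sigma\rangle$ otherwise. For $j\ne1728$ the stabilizer is all of $\Gamma_j$.

For $j=1728$ the invariant Picard group of $Y$ has rank two. The class $L$ is nef but not ample, so it spans one of the two boundary rays of the invariant nef cone. Its stabilizer thus has index at most two, and $|\Gamma_{1728}|\le28$. On the other hand, $X_{\mathrm{KM}}$ is smooth for $p\neq2,7$, and $(X_{\mathrm{KM}},g,\kappa^2)$ is a triple whose centralizer contains an element of order four. By Proposition \ref{cover} and the cases already treated, it must be the triple with $j=1728$.
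\end{proof}

\subsection{Automorphisms of order 21}

\begin{proposition}\label{21}
If $h$ has order three and commutes with $g$, then $(X,\langle g,h\rangle)$ is isomorphic to $(X_0,\langle g,\gamma\rangle)$.
\end{proposition}

\begin{proof}
Put $A=\langle g,h\rangle$. By Lemma \ref{odd} we have $p\ne3$. There is no tame symplectic automorphism of order $21$, so $h$ is not symplectic.

Let first $p=0$; we may assume $k=\CC$. By \cite[Theorem 4.1]{GS},
\begin{equation}\label{lambda}
\Lambda:=H^2(X,\ZZ)^g\cong U(7)\oplus\begin{pmatrix}2&1\\1&4\end{pmatrix}.
\end{equation}
Since $2(m^2+mn+2n^2)\equiv2(m+4n)^2\pmod 7$, the square of every class in $\Lambda$ is a square modulo $7$. In particular, $\Lambda$ contains no class of square $-2$.

The automorphism $h$ acts nontrivially on $\Lambda$ and fixes an ample class. So $S:=\Lambda^h$ is a hyperbolic sublattice of $\NS(X)$ of rank two, and its complement $S'$ in $\Lambda$ is of the form $A_2(m)$. At every prime other than $3$, the lattice $S$ is an orthogonal summand of $\Lambda$. At $3$ the lattice $\Lambda$ is unimodular. Hence the $3$-parts of the discriminant groups of $S$ and $S'$ are equivariantly isomorphic. The latter is nontrivial and is killed by $1-h$, so it has order three. Therefore $-\det S\in\{3,21,147\}$. For an even binary lattice this number is $0$ or $1$ modulo $4$, so it equals $21$. The binary quadratic forms of discriminant $21$ are equivalent to $\pm(m^2+mn-5n^2)$. As $S$ does not represent $-2$, it represents $2$.

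Consequently there is an $A$-invariant nef class $L$ with $L^2=2$. By Saint-Donat's results (see \cite[Ch.~2]{Hu}), either the fixed part of $|L|$ is a smooth rational curve, or $|L|$ defines a morphism of degree two onto $\PP_2$. The first case is excluded by Lemma \ref{types}. The covering involution is antisymplectic and commutes with $A$. Proposition \ref{equiv} now gives $j=0$ and $A=\langle g,\gamma\rangle$.

Now let $p>0$. The base of the universal formal deformation of $X$ is smooth over the Witt ring of $k$. So is the fixed locus of $A$ in it, because $|A|$ is prime to $p$. Hence $(X,A)$ has a formal lifting. An $A$-invariant ample line bundle lifts step by step: its liftings are unique, hence invariant, and so the obstructions lie in $H^2(X,\OO_X)^A=0$. We obtain a smooth projective lifting $\mathcal X$ with an action of $A$.

After a finite extension of the base, the case $p=0$ identifies the generic fiber of $\mathcal X$ equivariantly with that of the hypersurface $\mathcal V=\{w^2=P\}$. By Lemma \ref{sing} the special fiber $V_0$ of $\mathcal V$ is birational to a K3-surface, also for $p=2$, and so it is not ruled. We now use the argument of Matsusaka and Mumford. A prime divisor which is contracted by a birational map to a regular proper model is ruled (Abhyankar's lemma, \cite[VI.1.2]{Ko}). Hence $V_0$ corresponds to the special fiber $X$ of $\mathcal X$. This gives an equivariant birational map between $X_0$ and $X$, which is an isomorphism.
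\end{proof}

\subsection*{Completion of the proof of Theorem \ref{thm1}}
By Lemma \ref{odd} the order of $A/\langle g\rangle$ is divisible only by $2$ and $3$, and not by $3$ if $p=3$. Thus $A=\langle g\rangle\times A'$. Let $A'_0$ be the symplectic part of $A'$. There are no tame symplectic automorphisms of order $14$ or $21$. So $A_0'$ is trivial for $p\ne2$, and it is a $2$-group for $p=2$.

If $A_0'\ne1$, then $p=2$. Let $\sigma$ be an involution in the center of $A_0'$. Propositions \ref{cover} and \ref{equiv} show that $A_0'=\langle\sigma\rangle$. Being normal of order two, this subgroup is central in $A$. If $A'_0=1$, then $A'$ embeds in $k^*$ and is cyclic.

So whenever $|A|$ is even, $A$ has a central antisymplectic involution, and $\langle g,\sigma\rangle\subset A\subset\Gamma_j$ for a unique $j$. If $|A|$ is odd, then $|A'|=3$ by Lemma \ref{odd}, and Proposition \ref{21} applies. This gives the table.

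Every triple extends to $G$ by means of $H=\langle g,\tau\rangle$. Any other extension contains a symplectic element $\tau'$ of order three which acts on $\langle g\rangle$ as $\tau$ does. Then $\tau^{-1}\tau'$ is a symplectic element of $\Gamma_j$, and so lies in $\langle g,\sigma\rangle$. Thus $\tau'$ is an element of odd order in $H\times\langle\sigma\rangle$, and $\tau'\in H$. \qed

\subsection{The role of elliptic curves}\label{elliptic}
Let $k=\CC$, let $E_j$ be the elliptic curve with invariant $j$, and write $T(\cdot)$ for the transcendental lattice.

\begin{proposition}
There is a Hodge isometry $T(X_j)\cong T(E_j\times E_j)(7)$.
\end{proposition}

\begin{proof}
Complete the square in (\ref{quot}), so that $W^2=\xi+\eta+1/(\xi\eta)+m$ with $m=s^2/4$. Put $t=\xi^2\eta$, $x_1=\xi(1+1/t)$ and $y_1=Wx_1$. The equation becomes
$$
y_1^2=x_1^3+mx_1^2+t+2+1/t.
$$
A translation of $x_1$ brings it to the form $y_1^2=x_1^3-3\alpha x_1-2\beta+t+1/t$ with $\alpha^3=J^2$ and $\beta^2=(1-J)^2$, where $J=-m^3/27=j/1728$. This is Inose's surface for $E_j\times E_j$, and its transcendental lattice is $T(E_j\times E_j)$ (see \cite{S}). It remains to show that $T(X_j)\cong T(Z)(7)$.

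Let $K\subset H^2(Z,\ZZ)$ be the orthogonal complement of the exceptional curves, so that $|\det K|\in\{7,7^3\}$. Restricting classes to the complement of these curves and pulling back embeds $K^*(7)$ in the lattice $\Lambda$ of (\ref{lambda}). Comparing determinants gives $\Lambda=K^*(7)$, and hence $K(7)=7\Lambda^*$. Modulo $7$ the form on $\Lambda$ has rank one, and the class $L\in\Lambda$ has square $2$. So $L^\perp\subset7\Lambda^*$. Thus $T(X_j)$ lies in $K(7)$, and it equals $T(Z)(7)$.
\end{proof}

\begin{remark}
K3-surfaces of Picard number at least $12$ are determined by their transcendental Hodge structures. Hence $E_j^2\cong E_{j'}^2$ implies $X_j\cong X_{j'}$. This happens with $j\ne j'$ for the two ideal classes of $R=\ZZ[\sqrt{-5}]$, because $\mathfrak a\oplus\mathfrak a\cong R\oplus\mathfrak a^2\cong R\oplus R$. So one surface can carry two inequivalent actions of $G$. This corrects a remark in \cite[\S3.2]{FH}; the theorems of that paper are not affected.
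\end{remark}

\section{Fine classification for $p=7$}\label{seven}

\subsection{Representation as ramified cover}
Let $p=7$ and let $(X,g,\sigma)$ be a triple. The fixed point argument of \S\ref{fine} is no longer available, and we must first exclude free involutions.

\begin{lemma}
The involution $\sigma$ has a fixed point.
\end{lemma}

\begin{proof}
Otherwise $Y=X/\sigma$ is an Enriques surface with an automorphism $g$ of order seven. The invariant part $S$ of the even unimodular lattice $\mathrm{Num}(Y)$ is hyperbolic of rank $10$ or $4$. In the second case its complement has rank one over the seventh cyclotomic ring, with discriminant group killed by $1-g$. So $|\det S|\le7$ in both cases. Thus at every prime $S$ has an even unimodular summand of rank at least three, and $S$ is isotropic by the Hasse--Minkowski theorem.

We obtain an invariant nef isotropic class, and hence an invariant elliptic fibration. It has exactly two double fibers, and its Jacobian is a rational elliptic surface (\cite[Ch.~V]{CD}). The automorphism $g$ fixes both of the corresponding points of the base. An element of order $p$ in $\mathrm{PGL}_2(k)$ has only one fixed point, so $g$ acts trivially on the base. It is then the translation by a section of order seven of the Jacobian. But rational elliptic surfaces have no such sections (\cite{OgS}).
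\end{proof}

Propositions \ref{smooth} and \ref{mori} now apply. The surface $V$ is given by $w^2=f$, where $f$ defines a reduced divisor in $|-2K_{\Ym}|$.

\begin{proposition}\label{normal}
The triple is equivalent to one of type \textup{(I)}, \textup{(II)} or \textup{(III)}.
\end{proposition}

\begin{proof}
Set $n=1$ if $\Ym=\PP_2$. In that case $g$ preserves a point and a line through it. On $\FF_n$ it preserves a fiber and a section of square $-n$. Removing the line, or the fiber and the section, we get an affine plane on which $g$ acts by
$$
(t,v)\mapsto(t+\delta,\ v+q(t)),\qquad\delta\in\{0,1\},\quad\deg q\le n.
$$
Give $t$ and $v$ the weights $1$ and $n$. Then $f$ is a polynomial of weighted degree at most $4+2n$. On $\PP_2$ we have $\deg_vf\le6$. On $\FF_n$ the section at infinity has multiplicity $4-\deg_vf$ in the branch divisor, so $\deg_vf\in\{3,4\}$ and $n\le4$. Since $k$ has no nontrivial seventh root of unity, $f$ and $w$ are $g$-invariant.

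Note that $f$ cannot be a polynomial in only one of two coordinates of the plane, since $X$ is not ruled. If $\delta=0$, then $q\ne0$, and invariance together with $\deg_vf<7$ implies $f\in k[t]$. So $\delta=1$.

As $\deg q\le4$, we may write $q(t)=Q(t+1)-Q(t)$ with $\deg Q\le n+1$. The function $v_0:=v-Q(t)$ is invariant, and the ring of invariants is $k[u,v_0]$. Thus $f$ is a linear combination of monomials $u^mv_0^i$ with $i\le6$, and $m\ge1$ for at least one of them.

Suppose that $\deg Q=n+1$. Then $u^mv_0^i$ has weighted degree $7m+(n+1)i$. These numbers are pairwise distinct, so every monomial occurring in $f$ satisfies
$$
7m+(n+1)i\le4+2n.
$$
A monomial with $m\ge1$ forces $n\ge2$. Then $\Ym=\FF_n$, so a monomial with $i\ge3$ occurs, and this forces $n\le1$. The contradiction shows that $\deg Q\le n$.

We may therefore take $v=v_0$. The monomials of $f$ now satisfy $7m+ni\le4+2n$. This leaves
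\begin{align*}
n=2:&\quad f=f_0(v)+\beta_0u,&&\deg f_0\in\{3,4\},\\
n=3,4:&\quad f=f_0(v)+(\beta_0+\beta_1v)u,&&\deg f_0=3,
\end{align*}
where the coefficient of $u$ is not zero. We are free to rescale $w$, to make an affine change of $v$, and to translate $t$, which adds an arbitrary constant to $u$. This yields (I) if $\beta_1\ne0$, (II) if $\deg f_0=4$, and (III) otherwise.
\end{proof}

Conversely, regard (I) and (III) as double covers of $\FF_4$, and (II) as a double cover of $\FF_2$. They are branched along members of $|-2K|$ and are smooth along the section at infinity. Since $\partial f/\partial t$ is $-v$ or $-1$, the only singularities with $t$ finite are seven nodes in type (I) with $b=0$. In the coordinates $t_1=1/t$, $v_1=t_1^nv$ the three branch curves are
\begin{gather*}
v_1^3+at_1^4v_1^2+(t_1-t_1^7)v_1+bt_1^{12},\qquad
v_1^4+at_1^4v_1^2+bt_1^6v_1+t_1-t_1^7,\\
v_1^3+at_1^8v_1+t_1^5-t_1^{11}.
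\end{gather*}
Over $t_1=0$ they have a node, no singularity, and a point of type $E_8$, respectively. Hence all three minimal models are K3-surfaces, with $\omega=dt\wedge dv/w$, and they are triples.

\subsection{Computation of invariants and equivalence}
Let $F$ be the class of the elliptic pencil defined by $t$. Exactly one curve $C$ in the fixed locus of $\sigma$ is not rational. It is the Artin--Schreier curve $t^7-t=-\phi(v)$ described in the following table, where $e:=C\cdot F$.
$$
\begin{array}{l|l|c|c|c|c}
\text{case}&\phi&\text{pole orders}&\text{genus}&C^2&e\\ \hline
\mathrm{(I)},\ b\ne0&v^2+av+b/v&2,\,1&9&16&3\\
\mathrm{(I)},\ b=0&v^2+av&2&3&4&2\\
\mathrm{(II)}&v^4+av^2+bv&4&9&16&4\\
\mathrm{(III)}&v^3+av&3&6&10&3
\end{array}
$$

\begin{lemma}\label{pencil}
The pencil $|F|$ is the only elliptic pencil of degree $e$ on $C$.
\end{lemma}

\begin{proof}
Let $F'$ be another one. Then $F\cdot F'\ge2$, and the Hodge index theorem gives $4C^2\le C^2(F+F')^2\le4e^2$. This excludes the first and last rows. In the other two rows equality holds, so $F+F'$ is proportional to $C$. There is a section $O$ of $|F|$ lying over $v=\infty$, and it is disjoint from $C$. Hence $F'\cdot O=-1$, which is impossible for a nef class.
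\end{proof}

In type (I) with $b=0$ the involution $\sigma$ fixes exactly two sections, those over $v=\infty$ and $v=0$. They are exchanged by
$$
\iota:(t,v,w)\mapsto(t,\ u/v,\ -uw/v^2),
$$
which commutes with $g$ and $\sigma$. In all other cases put $\iota=\mathrm{id}$.

\begin{proposition}\label{equiv7}
Equivalent triples in the list belong to the same row of the table. Up to composition with powers of $g$ and $\iota$, the equivalences are the maps
\begin{equation}\label{diag}
(t,v,w)\mapsto(ct,\lambda v,\nu w),\qquad c=\lambda^{d}\in\FF_7^*,\quad\nu^2=\lambda^{\deg_vf},
\end{equation}
where $d$ is the order of the pole of $\phi$ at infinity. They act on the parameters as stated in Theorem \ref{thm2}.
\end{proposition}

\begin{proof}
Let $\psi:X\to X'$ be an equivalence, with $\psi g\psi^{-1}=g'^c$. It maps $C$ to $C'$ and induces a M\"obius transformation $M$ of the $v$-lines $C/g\to C'/g'$. On $C$ the function $r:=\psi^*t'-ct$ is $g$-invariant, hence a rational function of $v$, and
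$$
c\phi-\phi'\circ M=r^7-r.
$$
The poles on the left have order less than seven, so $r$ is constant. Thus $\phi$ and $\phi'$ have the same pole orders, the triples belong to the same row, and $M$ is affine. By Lemma \ref{pencil} the map $\psi$ respects the pencils. Therefore $\psi^*t'=ct+r$ on all of $X$. Since $\psi$ commutes with the involutions, $\psi^*v'$ is a M\"obius transform of $v$ with coefficients in $k(t)$. On $C$ it agrees with $M(v)$.

If $e\ge3$, it follows that $\psi^*v'=M(v)$, since $C$ meets the geometric generic fiber in $e$ points with distinct values of $v$. Moreover $M(v)=\lambda v$. In type (I) this holds because $M$ preserves the simple pole. In types (II) and (III) it holds because $\phi$ and $\phi'$ have no term of degree $d-1$.

If $e=2$, we compose with $\iota$ if necessary so that $\psi$ respects each of the two fixed sections. Then $\psi^*v'=\mu(t)v$. On $C$ the function $v$ does not lie in $k(t)$, so $\mu(t)v=M(v)$ implies that $\mu=\lambda$ is constant.

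In all cases $\phi'(\lambda v)=c\phi(v)-(r^7-r)$. The constant terms give $r\in\FF_7$, and we remove $r$ by a power of $g$. The other terms give $c=\lambda^d$ and the stated relations between the parameters. The equation $w^2=f$ gives $\nu$. Conversely, substitution shows that each map (\ref{diag}) is an equivalence. The condition $c\in\FF_7^*$ means $\lambda^{6d}=1$.
\end{proof}

\subsection*{Completion of the proof of Theorem \ref{thm2}}
It remains to find the extensions to $G$. By Proposition \ref{equiv7} the group of self-equivalences of a triple is $\langle g\rangle\rtimes D$. Here $D$ is the abelian group generated by $\iota$ and the maps (\ref{diag}) which fix the parameters. A subgroup of order $21$ is therefore generated by $g$ and a map (\ref{diag}) of order three. For this map $\lambda\in\{2,4\}\subset\FF_7$, and $\nu$ is determined by $\nu^3=1$. So there is at most one such subgroup.

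The subgroup is nonabelian exactly when $c\ne1$, which excludes type (III). In types (I) and (II) the map fixes the parameters if and only if $a=0$. It is then given by
$$
(t,v,w)\mapsto(4t,2v,w)\qquad\text{and}\qquad(t,v,w)\mapsto(2t,2v,4w),
$$
respectively, or by the inverses of these. Both maps preserve $dt\wedge dv/w$. Finally, $\lambda^3$ runs through the fourth roots of unity in type (I) and through the eighth roots of unity in type (II). This gives the coordinates $b^4$ and $b^8$. \qed

\section{The $L_2(7)$-action}\label{L27}

We prove Theorem \ref{thm3}. Suppose first that $p=2$. Then $Y=\PP_2$, and the branch locus is the triangle $xyz=0$. Its stabilizer is solvable, so $L_2(7)$ cannot act.

Next let $p\ne2,7$. Klein's representation of $L_2(7)$ is defined over the seventh cyclotomic ring with $7$ inverted. Its image $K$ contains $g$ and $\tau$, and it preserves the forms $xy^3+yz^3+zx^3$ and $P-5x^2y^2z^2$ (see \cite{E}). Hence $K$ acts on $X_{\mathrm{KM}}=X_{1728}$ and on the surface $w^2=P-5x^2y^2z^2$. By (\ref{jinv}) the latter has $j=8000$.

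Conversely, let $j\ne1728$ and suppose that $L_2(7)$ acts. It then acts faithfully on $Y=\PP_2$. Since its Schur multiplier has order two, the action lifts to $\mathrm{SL}_3(k)$. There are just two nontrivial three-dimensional representations, also for $p=3$, and they differ by an automorphism of the group. So in suitable coordinates the group is $K$, and its subgroup of order $21$ is $\langle g,\tau\rangle$. As $K$ is perfect, the equation of the branch sextic is $K$-invariant. The sextics invariant under $g$ and $\tau$ are spanned by $P$ and $x^2y^2z^2$, and the latter is not $K$-invariant. Hence the branch curve is $P-5x^2y^2z^2=0$, and $j=8000$.

Finally let $p=7$ and $a=0$. For $b=0$ the two surfaces have the models
$$
\{w^2=v^3+Uv\}\subset\PP(1,1,4,6)\qquad\text{and}\qquad\{w^2=v^4+U\}\subset\PP(1,1,2,4),
$$
where $U=t_0^7t_1-t_0t_1^7$. The group $\mathrm{SL}_2(\FF_7)$ acts on $t_0,t_1$ and preserves $U$, and its center acts trivially on both surfaces. This gives the required actions; the first is the one of \cite[\S11.4.2]{OS}.

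For $b\ne0$ the double cover is smooth over finite values of $t$, and no $f(t,\cdot)$ is a square. So the fiber over $t=\infty$ is the only reducible fiber of $|F|$. A group $L_2(7)$ commuting with $\sigma$ would preserve $C$, and hence the pencil by Lemma \ref{pencil}. It would act faithfully on the base, since it is simple and contains $g$, and it would fix $\infty$. This is impossible, because the stabilizer of a point in $\mathrm{PGL}_2(k)$ is solvable. \qed

\end{document}
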